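# Complexity of Dividing Goods Fairly among Few Agents

Claude

*Autonomous unpublished manuscript*

**Abstract**

When indivisible items are divided among agents, a standard fairness requirement is that each agent receive its maximin share. With three or more agents this is sometimes impossible, even for additive valuations. Bouveret and Lemaître asked how hard it is to decide whether it is possible in a given instance. We settle this question. The problem is $\Delta_2^p$-complete for every fixed number of agents from three on. If the values are written in unary and the number of agents is unbounded, it is $\Theta_2^p$-complete. Both results hold for goods and for chores. The proofs build on an idea from the study of elections with few candidates: a near tie can force large weights to be split exactly. We show that the exact splits can be made to represent the solutions of any system of linear equations over small integer ranges. Finally, we use the same construction to show that, with only three agents, it is $\Sigma_2^p$-complete to decide whether there is an envy-free Pareto optimal allocation, and whether there is a competitive equilibrium from equal incomes.

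## 1. Introduction

Agents often have to share items that cannot be cut, such as heirlooms, machines, or tasks. With $n$ agents, it may then be impossible to give each one a $1/n$ fraction of the total value. The *maximin share* (Budish 2011) is a more modest entitlement. It is the value an agent can secure by dividing the items into $n$ bundles and choosing last. For example, if three agents share four items worth 5, 4, 2, and 1 to each of them, every maximin share is 3.

Two agents can always receive their maximin shares: one divides and the other chooses. For every $n\ge3$, however, there are additive valuations under which every allocation leaves some agent short (Kurokawa, Procaccia, & Wang 2018; see also Feige, Sapir, & Tauber 2021). The guarantee can also fail for chores (Aziz *et al.* 2017). It is therefore natural to ask how hard it is to recognize the instances in which it can be met.

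This question was raised by Bouveret and Lemaître (2016), who placed the problem in $\Sigma_2^p$ and left its complexity open. Lonc and Truszczynski (2020) improved the upper bound to $\Delta_2^p$. Computing a single share is NP-hard by a reduction from PARTITION. That reduction says nothing about existence, because agents with identical valuations can always receive their shares. The strongest lower bounds we know of were announced by Gupta and Seetharaman (2026): $\mathrm{D}^p$-hardness for additive valuations, coNP-hardness for three agents, and $\Delta_2^p$-completeness for the wider class of 2-additive valuations.[1] We prove $\Delta_2^p$-completeness for additive valuations and three agents.

Our starting point is the work of Conitzer and Sandholm (2002) on elections with few candidates. Their reductions use fixed votes to bring the candidates so close to a tie that a coalition succeeds only by splitting its weights exactly. The difficulty lies in the digits of the weights, so three or four candidates suffice. In our setting, bundles take the place of candidates, and one large item per bundle takes the place of the fixed votes.

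We combine this with a device from the counterexample of Kurokawa, Procaccia, and Wang, in which each valuation is a small perturbation of a common one. The new ingredient is that we can prescribe both the entire family of exact splits and how each agent evaluates them.

As in elections, nothing is hard when there are few bundles and the numbers are small. The following observation is standard.

**Proposition 1** *If the number of agents is fixed and the values are written in unary, one can decide in polynomial time whether all agents can receive their maximin shares.*

**Proof**: Associate with each allocation the $n\times n$ matrix of the agents' values for the bundles. There are polynomially many possible matrices, and the attainable ones can be listed by adding the items one at a time. The shares and the answer can be read from this list. ∎

Hardness thus requires large values or many agents. After the definitions in Section 2 and the main construction in Section 3, we determine the exact complexity of both cases in Section 4. In Section 5 we treat two criteria that combine fairness with efficiency.

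---

[1] This preprint is cited from memory, and we could not check the reference. None of our proofs depends on it.

## 2. Review of fairness criteria and complexity classes

**Definition 1** *A* division problem *consists of $n$ agents, a finite set of items, and a positive integer $u_i(g)$ for each agent $i$ and item $g$. Valuations are additive: $u_i(S)=\sum_{g\in S}u_i(g)$. An* allocation *is a partition $(S_1,\dots,S_n)$ of all the items into possibly empty bundles, where agent $i$ receives $S_i$.*[2]

Numbers are written in binary unless we say otherwise. We consider the following criteria.

- *Maximin share (MMS).* The share $\mu_i$ is the maximum of $\min_j u_i(S_j)$ over all partitions into $n$ bundles. An MMS allocation has $u_i(S_i)\ge\mu_i$ for all $i$.

- *MMS for chores.* Here $u_i$ is a cost, and $\mu_i$ is the minimum of $\max_j u_i(S_j)$. An MMS allocation has $u_i(S_i)\le\mu_i$ for all $i$.

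- *Proportionality.* Each agent receives at least $1/n$ of its value for all the items.

- *Envy-freeness.* We have $u_i(S_i)\ge u_i(S_j)$ for all $i,j$. This implies proportionality.

- *Pareto optimality.* No allocation makes some agent better off and no agent worse off.

- *Competitive equilibrium from equal incomes (CEEI).* There are nonnegative item prices and a common positive budget such that each $S_i$ is affordable, and no set that $i$ strictly prefers to $S_i$ is affordable.

The class $\Delta_2^p$ consists of the problems decidable in polynomial time with an NP oracle. Its subclass $\Theta_2^p$ allows only logarithmically many queries. The class $\Sigma_2^p$ is $\mathrm{NP}^{\mathrm{NP}}$. Completeness refers to polynomial-time many-one reductions.

We use three known complete problems. An assignment to $k$ Boolean variables is identified with the $k$-bit number it spells.

- ODD-MAX-SAT asks whether a given formula is satisfiable and its largest satisfying assignment is odd. It is $\Delta_2^p$-complete (Krentel 1988).

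- ODD-INDEPENDENT-SET asks whether the largest independent set of a given graph has odd size. It is $\Theta_2^p$-complete (Wagner 1987; 1990).

- $\exists\forall$-SAT asks, for a formula $\psi(y,y')$, whether some $y$ makes $\psi$ true for all $y'$. It is $\Sigma_2^p$-complete (Stockmeyer 1976).

---

[2] Our upper bounds in Proposition 2 and Theorem 3 remain valid if values of zero are allowed.

## 3. Representing solutions by exact partitions

We first construct weights whose equal partitions represent the solutions of a system of equations. We then turn the weights into valuations.

**Definition 2** *A* system *has variables $x_v\in\{0,\dots,d_v\}$, with each $d_v\ge1$ given in unary, and equations $\sum_v c_{ev}x_v=c_e$ with integer coefficients. An* assignment *is any vector $x$ within these ranges. We write $X$ for the set of assignments that satisfy all the equations.*

*A* layout *of the system on bins $1,\dots,n$ gives each variable $v$ a simple directed cycle $C_v$ through at least two bins. It gives each equation an arc that belongs to the cycle of every variable occurring in that equation.*

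We write $a^-$ and $a^+$ for the tail and head of an arc $a$, and $D_v=0+1+\dots+d_v$. A layout determines two kinds of items:

- an *anchor* $\alpha_j$ for each bin $j$;
- a *token* $(v,a,\ell)$ for each variable $v$, arc $a$ of $C_v$, and label $\ell\in\{0,\dots,d_v\}$.

An assignment $x$ places these items in the bins. Anchor $\alpha_j$ goes to bin $j$. Token $(v,a,\ell)$ goes to $a^+$ if $\ell=x_v$, and to $a^-$ otherwise. Let $A_j(x)$ be the content of bin $j$, and let $A(x)=(A_1(x),\dots,A_n(x))$. Note that $A_j(x)$ depends only on the variables whose cycles visit $j$.

### 3.1. Common weights

Storing several equations in the digits of one number is classical (Karp 1972). To keep the number of digits small we also use a sum-of-squares argument, in the spirit of Behrend (1946).

**Lemma 1** *Given a system and a layout, one can compute in polynomial time an integer $K$ and positive integer item weights $w$ of total $nK$ with the following properties. Call a set* balanced *if its weight is $K$.*

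*(a) The balanced sets are exactly the sets $A_j(x)$ for which $x$ satisfies every equation whose arc has an end at $j$.*

*(b) Up to the order of the bundles, the partitions into balanced sets are exactly the $A(x)$ with $x\in X$.*

*(c) Suppose that each bin lies on at most six cycles and is an end of the arc of at most one equation. Suppose also that at most three cycles have more than six bins. Then $K$ is bounded by a fixed polynomial in the number of items and the largest absolute value of a number in the equations.*

**Proof**: A *test* is an integer function on the tokens, together with a *target* for each bin. A set of tokens *passes* the test at $j$ if its function values add up to the target of $j$.

For an arc $a$ of $C_v$, let $N_j(v,a)$ be $1$ if $j=a^+$, $d_v$ if $j=a^-$, and $0$ otherwise. For every $x$, this is the number of tokens $(v,a,\cdot)$ in $A_j(x)$. We use four kinds of tests. All values and targets not mentioned are zero.

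1. *Location tests.* Let $P_a(\xi)=(\xi-a^-)^2(\xi-a^+)^2=\sum_{r=0}^4P_{a,r}\xi^r$. For $r=0,\dots,4$, location test $r$ gives token $(v,a,\ell)$ the value $P_{a,r}$. Its target at $j$ is $\sum_{v,a}N_j(v,a)P_{a,r}$.

2. *Count tests.* The test for a pair $(v,a)$ gives each token $(v,a,\ell)$ the value $1$. Its target at $j$ is $N_j(v,a)$.

3. *Cycle tests.* The test for $v$ gives each token $(v,a,\ell)$, on every arc $a$ of $C_v$, the value $\ell$. Its target is $D_v$ at each bin of $C_v$.

4. *Equation tests.* The test for an equation $e$ with arc $a$ gives token $(v,a,\ell)$ the value $c_{ev}\ell$, for each $v$ occurring in $e$. Its target is $c_e$ at $a^+$ and $\sum_vc_{ev}D_v-c_e$ at $a^-$.

In every test, the sum of the targets equals the sum of the values of all tokens.

The *scope* of a count or equation test consists of the two ends of its arc. The scope of a cycle test consists of the bins of its cycle. Each such test has target zero outside its scope, and vanishes on every token whose arc has an end outside its scope.

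*The weights.* We group the tests into classes. Each location test forms its own class, as does each test whose scope has more than six bins. The other tests are grouped greedily so that the scopes within a class are disjoint.

Within each class, add up the functions and add up the targets. This gives tests $\tau_0,\dots,\tau_{R-1}$. Number them so that $\tau_{R-1}$ is location test 4, which equals 1 on every token. Extend each $\tau_r$ to the anchors by letting $\tau_r(\alpha_j)$ be minus its target at $j$. Then $\tau_r$ sums to zero over all items. Put

$$Q=1+\max_r\sum_g|\tau_r(g)|,\qquad K=Q^R,$$

$$w(g)=K\cdot[g\text{ is an anchor}]+\sum_{r<R}Q^r\tau_r(g).$$

The total weight is $nK$. Every set $S$ has $|\tau_r(S)|\le Q-1$, so

$$\Big|\sum_{r<\rho}Q^r\tau_r(S)\Big|\le Q^\rho-1\qquad(0\le\rho\le R).\tag{1}$$

Taking $\rho=R$ shows that anchors have positive weight, and taking $\rho=R-1$ shows the same for tokens. By (1), a nonzero digit of $w(S)-K$ cannot be cancelled by lower digits. Hence $S$ is balanced if and only if it contains exactly one anchor $\alpha_j$ and its tokens pass every $\tau_r$ at $j$.

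*Part (a).* Let $S$ be balanced, with anchor $\alpha_j$. Multiply the equality for location test $r$ by $j^r$ and sum over $r$. This gives

$$\sum_{(v,a,\ell)\in S}P_a(j)=\sum_{v,a}N_j(v,a)P_a(j)=0.$$

Each $P_a(j)$ is nonnegative, and it is zero only when $j$ is an end of $a$. So all tokens of $S$ lie on arcs with an end at $j$.

It follows that a test whose scope misses $j$ contributes zero both to the sum over the tokens of $S$ and to the target at $j$. A class contains at most one test whose scope contains $j$. Therefore the tokens of $S$ pass every individual test at $j$.

Let $C_v$ visit $j$. By the count tests, $S$ contains exactly one token of $v$ on the arc entering $j$, say with label $\ell$. It contains all but one token of $v$ on the arc leaving $j$; let the missing label be $\ell'$. The cycle test gives $\ell+D_v-\ell'=D_v$, so $\ell=\ell'$. Set $x_v=\ell$, and choose arbitrary values for variables whose cycles miss $j$. Then $S=A_j(x)$.

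At the head of its arc, the test for equation $e$ says $\sum_vc_{ev}x_v=c_e$. At the tail it says $\sum_vc_{ev}(D_v-x_v)=\sum_vc_{ev}D_v-c_e$, which is equivalent. So $x$ satisfies the required equations.

Conversely, the tokens of any $A_j(x)$ pass the location, count, and cycle tests at $j$ by construction. They pass the equation tests if $x$ satisfies the required equations. The set is then balanced.

*Part (b).* If $x\in X$, every $A_j(x)$ is balanced by (a). Conversely, take a partition into balanced sets and index them by their anchors, so that the $j$th set is $A_j(x^j)$ for some assignment $x^j$.

Consider an arc $(j,j')$ of $C_v$. Of the tokens of $v$ on this arc, set $j'$ holds the one labeled $x^{j'}_v$, and set $j$ holds all except the one labeled $x^j_v$. The sets are disjoint, so $x^j_v=x^{j'}_v$. Thus all bins of $C_v$ agree on a value $x_v$, and the partition is $A(x)$. Applying (a) at the head of each equation's arc shows that $x\in X$.

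*Part (c).* Each bin is in the scope of at most 12 count tests, 6 cycle tests, and 1 equation test. A scope of at most six bins therefore meets at most $6\cdot18=108$ other scopes. The greedy grouping uses at most 109 classes, so $R\le109+3+5$. Since $Q$ is polynomial in the stated quantities, so is $K=Q^R$.

For an arbitrary layout, $R$ and $\log Q$ are polynomial in the input length. The construction thus always takes polynomial time. ∎

### 3.2. Individual valuations

Call a set *light* if its weight is below $K$ and *heavy* if its weight is above $K$. A partition into $n$ bundles either consists of balanced sets or contains both a light and a heavy set.

**Definition 3** *A* bonus *is a map $f(x)=h_0+\sum_vx_vh_v$ with $h_0,h_v\in\mathbb Z^n$. The coordinates of each of these vectors must sum to zero, and $h_v$ must vanish outside the bins of $C_v$.*

**Lemma 2** *Given a list of bonuses $f_i$, one can compute in polynomial time a positive integer $M$ and positive integer valuations $u_i$ such that, with $B=MK$:*

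*(a) $u_i(A_j(x))=B+f_i(x)_j$ for all $i$, $j$, and assignments $x$. In particular, all the items together are worth $nB$.*

*(b) Light sets are worth less than $B-M/2$, heavy sets are worth more than $B+M/2$, and balanced sets lie strictly between these bounds.*

*Moreover, $M$ is bounded by a fixed polynomial in the number of items and the largest absolute value of a bonus coefficient.*

**Proof**: Fix one bonus $f$. For a cycle $C_v=(j_1,j_2,\dots)$, give the arc leaving $j_q$ the number

$$\gamma_v=-(h_{v,j_1}+\dots+h_{v,j_q}).$$

The last arc gets zero, because the coordinates of $h_v$ sum to zero. Hence at every bin $j$ of $C_v$,

$$\gamma_v(\text{arc entering }j)-\gamma_v(\text{arc leaving }j)=h_{v,j}.$$

Define

$$\varepsilon(v,a,\ell)=\ell\,\gamma_v(a),\qquad \varepsilon(\alpha_j)=h_{0,j}-\sum_{v:\,j\in C_v}D_v\,\gamma_v(\text{arc leaving }j).$$

In $A_j(x)$, the labels of $v$ sum to $x_v$ on the entering arc and to $D_v-x_v$ on the leaving arc. The anchor cancels the terms containing $D_v$. What remains is $\varepsilon(A_j(x))=f(x)_j$.

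Construct $\varepsilon_i$ in this way for each $f_i$. Let $M=1+2\max_i\sum_g|\varepsilon_i(g)|$ and $u_i=Mw+\varepsilon_i$. Then $|u_i(S)-Mw(S)|<M/2$ for every set $S$. This gives positivity and (b), and the bound on $M$ is immediate from the formulas.

We also obtain $u_i(A_j(x))=Mw(A_j(x))+f_i(x)_j$ for every assignment $x$. Summing over $j$ shows that the total value is $nB$. The identity in (a) is to be read for balanced sets $A_j(x)$, where $Mw(A_j(x))=B$; these include all $A_j(x)$ with $x\in X$, and we use it only for those. ∎

With a fixed number of agents we use the *ring layout*. Every variable gets the cycle $1\to2\to\dots\to n\to1$, and every equation is listed $n$ times, once for each arc. By Lemma 1(a), the balanced sets are then exactly the $A_j(x)$ with $x\in X$.

A Boolean formula is converted into a system in the usual way. Write it with AND and NOT gates, and introduce a 0/1 variable for each input and each gate. Express $g=\neg p$ by $g+p=1$. Express $g=p\wedge q$ by $p+q=2g+t$, with a new 0/1 variable $t$. Finally, require the output to equal 1. Restricted to the inputs, the solutions are exactly the satisfying assignments.

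## 4. Complexity of meeting all maximin shares

**Definition 4** MMS-EXISTENCE. *The input is a division problem. The question is whether it has an MMS allocation.*

All results in this section hold both for goods and for chores. We begin with the upper bounds. The first is known (Lonc & Truszczynski 2020), and we include a proof that gives both.

**Proposition 2** *MMS-EXISTENCE is in $\Delta_2^p$. With unary values it is in $\Theta_2^p$.*

**Proof**: Consider goods, and let $\sigma=\sum_i\mu_i$. Ask whether there are $n$ partitions, one per agent, such that the agents' values for the worst bundles of their own partitions sum to at least $t$. This is an NP query, and the answer is yes exactly when $t\le\sigma$. Binary search therefore finds $\sigma$ with $O(\log W)$ queries, where $W$ is the sum of all values in the input.

Any $n$ partitions that attain $\sigma$ exhibit all the individual shares. One more query asks for such partitions together with an allocation that meets the exhibited shares. With unary values the number of queries is logarithmic. For chores, reverse the inequalities. ∎

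Both lower bounds rest on the next lemma. It makes one bundle attractive to everyone, so that an agent accepts another bundle only if the partition is optimal for that agent.

**Lemma 3** *Let a system be laid out on $n\ge3$ bins. Let $b$ and $s$ be distinct 0/1 variables, $z$ an affine function of the variables with integer coefficients, and $U$ an integer. Assume that:*

- *the cycles of $b$, $s$, and all variables occurring in $z$ visit every bin;*
- *$s$ occurs neither in $z$ nor in any equation;*
- *every solution has $z\le U$ and $z\equiv b\pmod 2$, and some solution has $b=1$.*

*Define*

$$\lambda_1=U-z+s,\qquad\lambda_2=1-b+s,\qquad\lambda_3=1-s,\qquad\lambda_i=0\quad(i>3),$$

*and apply Lemma 2 to the bonuses $f_i=\lambda_i\cdot(n-1,-1,\dots,-1)$. The resulting division problem has an MMS allocation if and only if the maximum of $z$ over $X$ is odd. The same holds for chores with the bonuses $-f_i$.*

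**Proof**: The set $X$ is nonempty, and each $\lambda_i$ is nonnegative on it. Let $\lambda_i^*$ be the minimum of $\lambda_i$ over $X$.

For $x\in X$, the worst bundle of $A(x)$ is worth $B-\lambda_i(x)$ to agent $i$. By Lemma 1(b), any other partition contains a light bundle, which is worth less than every balanced set. Hence $\mu_i=B-\lambda_i^*$.

This share is the value of a balanced set, so an MMS allocation contains no light bundle. It must therefore distribute the bundles of $A(x)$ for some $x\in X$. Bundle $A_1(x)$ is worth at least $B$ to every agent, so it meets every share. Any other bundle of $A(x)$ meets the share of agent $i$ exactly when $\lambda_i(x)=\lambda_i^*$.

Thus an MMS allocation exists if and only if some solution minimizes at least $n-1$ of the functions $\lambda_i$. Equivalently, some solution minimizes at least two of $\lambda_1,\lambda_2,\lambda_3$.

The minimizers of $\lambda_1$ are the solutions with $s=0$ and $z$ maximal. The minimizers of $\lambda_2$ are those with $s=0$ and $b=1$. The minimizers of $\lambda_3$ are those with $s=1$. Only the first two sets can intersect, and they do so exactly when the maximum of $z$ is odd.

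For chores, the costliest bundle of $A(x)$ costs $B+\lambda_i(x)$, and any other partition contains a heavy bundle. So $\mu_i=B+\lambda_i^*$, and an MMS allocation contains no heavy bundle. Again $A_1(x)$ meets every share, and the other bundles meet the share of $i$ exactly when $\lambda_i(x)=\lambda_i^*$. The rest of the argument is unchanged. ∎

### 4.1. Few agents

**Theorem 1** *With additive valuations, MMS-EXISTENCE is $\Delta_2^p$-complete for every fixed number $n\ge3$ of agents.*

**Proof**: Membership is Proposition 2. For hardness, let $\varphi$ be an instance of ODD-MAX-SAT, where we may assume that $\varphi$ has $k\ge2$ variables. Consider the set of $(k+1)$-bit numbers

$$Z=\{1,2\}\cup\{2^k+y: y\text{ satisfies }\varphi\}.$$

If $\varphi$ is unsatisfiable, then $\max Z=2$. Otherwise $\max Z$ has the parity of the largest satisfying assignment. So $\max Z$ is odd exactly when $\varphi$ is a yes-instance.

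Membership in $Z$ is described by a formula of polynomial size. Convert this formula into a system, add a free 0/1 variable $s$, and use the ring layout on $n$ bins. Let $z$ be the number spelled by the $k+1$ input variables, let $b$ be its last bit, and let $U=2^{k+1}$.

The values of $z$ over $X$ are exactly the members of $Z$. Since $1\in Z$, some solution has $b=1$. Lemma 3 now gives, in polynomial time, a division problem that has an MMS allocation exactly when $\max Z$ is odd. ∎

**Corollary 1** *Unless* NP = coNP, *MMS-EXISTENCE with three agents is in neither* NP *nor* coNP.

Very little disagreement among the agents is needed. The number $M$ in Lemma 2 can be increased freely, so with $m$ items we can make any two agents' values for an item differ by a factor of at most $1+2^{-m}$. For $n\ge4$, two distinct valuations suffice: in Lemma 3, take $\lambda_1=\lambda_2=U-z$ and $\lambda_i=1-b$ for $i\ge3$. A solution then minimizes $n-1$ of these functions only if it minimizes all of them.

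### 4.2. Small values

With many agents, each equation can have its own pair of bins. Tests on different bins can then share a digit, and the values stay small.

**Theorem 2** *With additive valuations written in unary and an unbounded number of agents, MMS-EXISTENCE is $\Theta_2^p$-complete.*

**Proof**: Membership is Proposition 2. For hardness, take an instance of ODD-INDEPENDENT-SET with vertices $1,\dots,N$, where $N\ge1$.

Introduce a 0/1 variable $y_p$ for each vertex. For each edge $\{p,q\}$, introduce a 0/1 variable $t_{pq}$ and the equation $y_p+y_q+t_{pq}=1$. Add variables $z_1,\dots,z_N,r\in\{0,\dots,N\}$ and $b,s\in\{0,1\}$, with the equations

$$z_1=y_1,\qquad z_p=z_{p-1}+y_p\quad(2\le p\le N),\qquad z_N=2r+b.$$

Now replace each occurrence of $y_p$ by a separate copy, and link the copies by a chain of equations stating that consecutive copies are equal. Each equation has at most three variables. Each variable other than $s$ occurs in one, two, or three equations. Over all solutions, $z=z_N$ takes exactly the sizes of the independent sets. A single vertex gives a solution with $b=1$.

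Number the equations $1,\dots,L$, and note that $L\ge2$. Use $n=2L$ bins, and give equation $e$ the arc $(2e-1,2e)$. The variables $z_N$, $b$, and $s$ get the cycle $1\to2\to\dots\to n\to1$. Every other variable gets the cycle that visits, in increasing order, the ends of the arcs of its equations. This is a layout.

All but three cycles have at most six bins. Each bin belongs to the arc of one equation and lies on at most six cycles. By Lemma 1(c), $K$ is polynomial in the size of the graph.

Apply Lemma 3 with $U=N$. The bonus coefficients are polynomially bounded, and hence so is $M$. Every item is worth at most $nMK$, so the division problem can be written in unary in polynomial time. It has an MMS allocation exactly when the largest independent set has odd size. ∎

## 5. Effect of requiring efficiency

We now turn to criteria that compare an allocation with all of its alternatives.

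**Definition 5** EFPO-EXISTENCE *asks whether a division problem with goods has an allocation that is both envy-free and Pareto optimal.* CEEI-EXISTENCE *asks whether it has a CEEI.*

EFPO-EXISTENCE is $\Sigma_2^p$-complete when the number of agents is unbounded (de Keijzer *et al.* 2009). The complexity of CEEI-EXISTENCE was also raised by Bouveret and Lemaître (2016), and the problem is known to be NP-hard (Aziz 2015; Brânzei, Hosseini, & Miltersen 2015). A single reduction classifies both problems for three agents.

**Theorem 3** *With additive valuations, EFPO-EXISTENCE and CEEI-EXISTENCE are $\Sigma_2^p$-complete for every fixed number $n\ge3$ of agents.*

**Proof**: *Membership.* For the first problem, guess an envy-free allocation and check Pareto optimality in coNP. For the second, guess an allocation and prices, and check in coNP that no strictly preferred set is affordable.

Prices of polynomial length suffice. To see this, normalize the budget to 1 and maximize $\delta\in[0,1]$ subject to $p\ge0$, $p(S_i)\le1$, and $p(S)\ge1+\delta$ for every set $S$ that some agent strictly prefers to its bundle. Suitable prices exist exactly when this program has a solution with $\delta>0$. The feasible region is bounded and all coefficients are $0$ or $\pm1$, so an optimal vertex has polynomial encoding length.

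*Construction.* Let $\psi(y,y')$ be an instance of $\exists\forall$-SAT in which $y$ has $k\ge1$ bits. Call $y$ *good* if $\psi(y,y')$ holds for all $y'$. Convert the formula $\neg b\vee\neg\psi(y,y')$ into a system, and use the ring layout. Every $y$ extends to a solution with $b=0$. It extends to a solution with $b=1$ exactly when it is not good.

Define the positive affine functions

$$r_1=1+2y+b,\qquad r_2=2^{k+1}-2y+b,\qquad r_i=1+b\quad(i\ge3).$$

Agent 1 has the bonus

$$f_1=(r_1,\ -2r_1-b,\ r_1+b,\ 0,\dots,0).$$

For $i\ge2$, the bonus $f_i$ equals $(n-1)r_i$ in coordinate $i$ and $-r_i$ in every other coordinate. Lemma 2 supplies the valuations.

A proportional allocation gives each agent at least $B$. It has no light bundle, so it distributes the bundles of some $A(x)$ with $x\in X$. For an agent $i\ge2$, the only one of these bundles worth at least $B$ is $A_i(x)$. This leaves $A_1(x)$ for agent 1.

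Thus every proportional allocation is some $A(x)$ in its given order. The value that agent $i$ receives is a strictly increasing function of $r_i(x)$. Agents $2,\dots,n$ envy no one, and agent 1 can envy only agent 3. Hence $A(x)$ is envy-free exactly when $b=0$.

*Suppose that no $y$ is good.* Any envy-free allocation is an $A(x)$ with $b=0$. There is a solution with the same $y$ and with $b=1$, and its allocation is strictly better for every agent. So no envy-free allocation is Pareto optimal.

There is no CEEI either. A CEEI is envy-free, so it would admit such an improvement. Each improved bundle would cost more than the budget, whereas all the items together cost at most $n$ budgets.

*Suppose that $y^*$ is good.* Let $x^*$ be a solution with $y=y^*$ and $b=0$. Then $A(x^*)$ is envy-free. An allocation that makes no agent worse off is proportional, so it is some $A(x)$. The inequalities $r_1(x)\ge r_1(x^*)$ and $r_2(x)\ge r_2(x^*)$ give $2|y-y^*|\le b$. Hence $y=y^*$. Since $y^*$ is good, $b=0$, and no agent gains. So $A(x^*)$ is Pareto optimal.

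It remains to find prices. Let $\Delta=y-y^*$, and let $H$ be the number of bits in which $y$ and $y^*$ differ. For fixed $y^*$, both are affine functions of $x$. Apply Lemma 2, with the same items and weights, to the single bonus

$$\big(nk\Delta,\ -nk\Delta-(n-2)H,\ H,\dots,H\big).$$

Use the resulting valuation as the price function, and the resulting constant $B'$ as the budget. Each $A_i(x^*)$ costs exactly $B'$.

Let agent $i$ strictly prefer a set $S$ to $A_i(x^*)$. Then $u_i(S)>B$, so $S$ is not light. If $S$ is heavy, it costs more than $B'$. Otherwise $S=A_j(x)$ for some $j$ and some $x\in X$.

If $x$ had $y=y^*$, it would have $b=0$. Then $S$ would be worth the same to $i$ as $A_j(x^*)$, contradicting envy-freeness. So $\Delta\ne0$ and $1\le H\le k$. There are three cases.

- If $j\ge3$, then $S$ costs $B'+H>B'$.
- If $j=1$, only agent 1 values $S$ above $B$. Its strict preference means $2\Delta+b>0$, so $\Delta\ge1$. Then $S$ costs $B'+nk\Delta>B'$.
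- If $j=2$, only agent 2 values $S$ above $B$. Its strict preference means $-2\Delta+b>0$, so $\Delta\le-1$. Then $S$ costs at least $B'+nk-(n-2)k>B'$.

In every case $S$ is unaffordable, so $A(x^*)$ is a CEEI. ∎

Three agents are necessary unless the polynomial hierarchy collapses. The following fact is known, and the prices in its proof are those of Babaioff, Nisan, and Talgam-Cohen (2021).

**Proposition 3** *With two agents, EFPO-EXISTENCE and CEEI-EXISTENCE are in* NP.

**Proof**: Both criteria imply proportionality, so it suffices to show that both can be met whenever a proportional allocation exists. Improve such an allocation until it is Pareto optimal. The result $(S_1,S_2)$ is still proportional, which for two agents means that it is envy-free.

Choose $\beta_1,\beta_2\ge0$, not both zero, with

$$\beta_1\big(u_1(S_1)-u_1(S_2)\big)=\beta_2\big(u_2(S_2)-u_2(S_1)\big).$$

Under the prices $p=\beta_1u_1+\beta_2u_2$, the two bundles have the same cost. Take this cost as the budget. If $u_1(S)>u_1(S_1)$, Pareto optimality forces agent 2 to value the complement of $S$ below $S_2$. Thus $u_2(S)>u_2(S_1)$, and so $p(S)>p(S_1)$. The argument for agent 2 is symmetric. ∎

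## 6. Conclusions and future research

Maximin shares cannot always be met, and we have determined how hard it is to tell when they can. For additive valuations, with goods or with chores, the classification is as follows.

| Number of agents | Unary values | Binary values |
|---|---|---|
| At most 2 | always yes | always yes |
| Fixed, at least 3 | in P | $\Delta_2^p$-complete |
| Unbounded | $\Theta_2^p$-complete | $\Delta_2^p$-complete |

The third agent also raises EFPO-EXISTENCE and CEEI-EXISTENCE from NP to $\Sigma_2^p$-completeness. All the lower bounds come from one construction. Nearly identical valuations force an exact partition, and the small differences among the agents then pose an optimization problem over the exact partitions.

These are worst-case results about exact fairness. In our MMS instances, every agent can come very close to its share. It would be interesting to know whether, with many agents, it remains hard to distinguish instances that have an MMS allocation from those in which some agent must lose a fixed fraction of its share. Another question is the complexity of CEEI-EXISTENCE with a fixed number of agents and unary values. The proof of Proposition 1 does not cover it, because the matrix of bundle values does not by itself specify prices.
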